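\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{asm}[thm]{Assumptions}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\sE}{\mathsf E}
\newcommand{\sL}{\mathsf L}
\newcommand{\sm}{\mathsf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\low}[1]{[\![#1]\!]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Fokker-Planck equations with measurable noise]{Stochastic nonlinear Fokker-Planck equations with measurable noise coefficients}
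\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong existence and pathwise uniqueness are proven for uniformly parabolic stochastic nonlinear Fokker-Planck equations whose drift and noise coefficient are only bounded and measurable in time and space. The second order coefficient is uniformly continuous in space, all three coefficients may depend on the solution in a Lipschitz way, and the initial measure is arbitrary. The proof measures random measures in a Schatten norm and proceeds by induction on scales.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq}
d\mu=\big[\partial^2_{ij}(a^{ij}(t,x,\mu)\mu)-\partial_i(b^i(t,x,\mu)\mu)\big]dt-\partial_i(\sigma^{ik}(t,x,\mu)\mu)\,dW^k_t,\qquad \mu|_{t=0}=\mu_0,
\end{equation}
on $[0,T]\times\R^d$. Here $W$ is a $d_1$-dimensional Brownian motion, $a$ is symmetric, and repeated indices are summed. The unknown is a process of finite non-negative measures. Its mass is conserved, and we normalize it to one.

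Coghi and Gess \cite{CG} proved uniqueness of measure-valued solutions for coefficients that are Lipschitz in $\mu$ and of class $C^m$ in $x$, with $m>\frac d2+2$. The superposition principle of Lacker, Shkolnikov and Zhang \cite{LSZ} lowers this to Lipschitz continuity of $b$, $\sigma$ and $\alpha:=(2a-\sigma\sigma^T)^{1/2}$. We show that in the uniformly parabolic case $b$ and $\sigma$ need no regularity in $x$ at all.

\begin{thm*}[see Theorems \ref{uniq} and \ref{exist} below]
Let $a,b,\sigma$ be bounded, Borel measurable, and Lipschitz in $\mu$ for the Kantorovich-Rubinstein metric. Assume that $2a-\sigma\sigma^T\ge\lambda I$ for some $\lambda>0$ and that $a$ is uniformly continuous in $x$. Then, for every $\mu_0$ and on every stochastic basis, \eqref{eq} has exactly one solution. It is adapted to the filtration of $W$.
\end{thm*}

There is no restriction on $d$ or $d_1$, no further smallness condition on $\sigma$, and no continuity in time. The only spatial regularity left is that of the Stroock-Varadhan theorem \cite{SV} for the linear equation without noise. Appendix \ref{app} shows that the continuity of $a$, the Lipschitz condition and the strict parabolicity cannot be dropped. In particular the theorem does not extend to degenerate equations, for which we add nothing to \cite{CG,LSZ}.

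\subsection*{Motivation and model}
Equation \eqref{eq} governs the conditional law in the McKean-Vlasov equation with common noise
\begin{equation}\label{mkv}
dX_t=b(t,X_t,\mu_t)dt+\sigma(t,X_t,\mu_t)dW_t+\alpha(t,X_t,\mu_t)dB_t,\qquad \mu_t=\mathcal L(X_t\mid W),
\end{equation}
where $B$ is an independent Brownian motion. Conversely, by \cite[Theorem 1.3]{LSZ}, the solution constructed here is the conditional law of a weak solution to \eqref{mkv}. The matrix $2a$ is the total covariance of a particle, while $\sigma$ determines which part of it is shared with the other particles. The theorem allows this part to jump arbitrarily with the position and to react to the state of the population.

\subsection*{Literature}
The study of \eqref{eq} with regular coefficients goes back to Dawson, Vaillancourt \cite{DV} and Kurtz, Xiong \cite{KX}. A rough path theory with dimension-independent regularity assumptions is due to Bugini, Friz, Stannat \cite{BFS}. For irregular drifts, Hammersley, \v Si\v ska, Szpruch \cite{HSS} obtain weak uniqueness when the noise coefficients do not depend on the measure, and Cardaliaguet, Jourdain \cite{CJ} treat additive noise with interaction through the conditional mean. Crowell \cite{Cr} proves weak existence for coefficients of low regularity. Without common noise, measure-dependent H\"older diffusions are treated by Chaudru de Raynal, Frikha \cite{CF} and Zhao \cite{Zh}. For linear equations with deterministic coefficients, irregular noise can be handled by the chaos expansions of Veretennikov, Krylov \cite{VK} and Le Jan, Raimond \cite{LR}. We know of no earlier uniqueness theorem for \eqref{eq} that allows a general $\sigma$ which is measurable in $x$ and depends on $\mu$.

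\subsection*{Outline of the proof}
In \cite{CG} one inserts a solution into the coefficients and proves uniqueness for linear equations with general random coefficients. For measurable $\sigma$ this linear statement is false (Example \ref{exlin}). We use instead that $\sigma(t,\cdot,\mu_t)$ can be predicted, uniformly in $x$, from $\mu_s$ for $s$ slightly smaller than $t$.

We view a random measure as an operator from $L^2(\R^d)$ to $L^2(\Omega)$ and take its Schatten norm of a large even order. In this norm the noise term is a strict contraction if $\sigma$ is deterministic, as in \cite{VK,LR}, and also if $\sigma$ is random and the solution is non-negative. The difference of two solutions falls under neither case. We split the random part of the coefficients into pieces that are known a time $\ell^2$ in advance and have size $\ell^{1/3}$. Each piece is deterministic after conditioning. An induction on scales shows that conditioning costs only a factor $\ell^{-\theta}$ with $\theta<1/3$. The outcome is a Lipschitz estimate for the solution in terms of the supremum norm of the coefficients, and uniqueness follows by stopping.

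\subsection*{Structure of the paper}
Section \ref{s2} contains the assumptions and the norms. Section \ref{s3} treats a model equation, and Section \ref{s4} the stability of linear equations. The main theorem is proved in Section \ref{s5}.

\section{Notations and assumptions}\label{s2}

Let $\cP$ be the set of probability measures on $\R^d$, with the metric
\[
\rho(\mu,\mu')=\sup\{\la\mu-\mu',g\ra:\ |g|\le1,\ \operatorname{Lip}(g)\le1\}.
\]
Matrices carry the operator norm. We write $c=(a,b,\sigma)$ and $|c|=|a|+|b|+|\sigma|$.

\begin{asm}\label{A}
The map $c$ is Borel on $[0,T]\times\R^d\times\cP$. There are $K,\lambda>0$ such that
\begin{enumerate}
\item[(i)] $|c|\le K$ and $2a-\sigma\sigma^T\ge\lambda I$;
\item[(ii)] $|c(t,x,\mu)-c(t,x,\mu')|\le K\rho(\mu,\mu')$;
\item[(iii)] $\sup\{|a(t,x,\mu)-a(t,y,\mu)|:\ t\le T,\ \mu\in\cP,\ |x-y|\le r\}\to0$ as $r\to0$.
\end{enumerate}
\end{asm}

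Let $W$ be a Brownian motion for a filtration $(\F_t)$, and put $\E_s=\E[\,\cdot\mid\F_s]$. Let $v$, $f$ and $J=(J_a,J_b,J_\sigma)$ be progressively measurable processes of signed measures with uniformly bounded total variation. We say that $v$ has \emph{flux} $J$ and \emph{source} $f$ if, for all $g\in C_b^2$ and all $t$, almost surely,
\[
\la v_t-v_0,g\ra=\int_0^t\big(\la J_a^{ij},\partial^2_{ij}g\ra+\la J_b^i,\partial_ig\ra+\la f,g\ra\big)ds+\int_0^t\la J_\sigma^{ik},\partial_ig\ra\,dW^k_s .
\]
The source is zero unless it is mentioned.

\begin{defn}
A solution to \eqref{eq} is a progressively measurable $\cP$-valued process $\mu$ that starts from $\mu_0$ and has flux $c(t,\cdot,\mu_t)\mu_t$.
\end{defn}

Put $\kappa^2=1-\lambda/(4K)$. Fix $Q\in(2,3)$ with $\kappa^2(Q-1)<1$, and put $\gamma=1-2/Q<1/3$. Then fix an even integer $p$ so large that, with $\theta=3d/p$,
\begin{equation}\label{par}
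\kappa\sqrt{Q-1}\,(2Kd_1/\lambda)^{1/p}<1,\qquad \gamma':=\gamma-\theta-2/p>0 .
\end{equation}
Constants $C$ depend only on $d,d_1,K,\lambda$ and on their subscripts.

Let $D=[-1,1)^d$, $[x]=(1+|x|^2)^{1/2}$, $\phi(x)=e^{-[x]}$ and $\phi_z=\phi(\cdot-z)$. For a function $g$, let $g_{\ell,z}=\ell^{-d}g((\cdot-z)/\ell)$. Fix a smooth probability density $\pi$ supported in the open unit ball, and put $\pi_\ell=\pi_{\ell,0}$, $\psi(x)=x\int_{1/2}^1\pi_r(x)\,dr/r$ and $\psi_\ell=\psi_{\ell,0}$. Then $\dv\psi=\pi_{1/2}-\pi$, so every finite signed measure satisfies
\begin{equation}\label{LP}
u=\pi*u+\dv\sum_{j\ge0}2^{-j}\psi_{2^{-j}}*u .
\end{equation}
From now on $m=d+4$. The map $\bd:x\mapsto\delta_x$ belongs to $C_b^4(\R^d;H^{-m})$, and $\|gu\|_{H^{-m}}=|\la u,g\bd\ra|$.

\begin{lem}\label{time}
Let $\mu$ be $\cP$-valued with flux $c\mu$, where $c$ is any progressively measurable field bounded by $K$. Let $g\in\{\phi,\phi^3\}$, $\ell\le1$ and $y_t=\la\mu_t,g_{\ell,z}\ra$. For $k\ge2$ and $0\le t-s\le2\ell^2$,
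\[
\E_s|y_t-y_s|^k\le C_k(\sqrt{t-s}/\ell)^ky_s^k .
\]
Moreover, $\mu$ has a modification which is $\frac15$-H\"older continuous for $\rho$.
\end{lem}

\begin{proof}
The drift and the diffusion coefficient of $y$ are bounded by $C\ell^{-2}y$ and $C\ell^{-1}y$. The inequality follows from the Burkholder and Gronwall inequalities. For $g=\phi$ we have $\rho(\mu_t,\mu_s)\le C\ell+C\int|y_t-y_s|dz$. The choice $\ell=(t-s)^{1/4}$ gives $\|\rho(\mu_t,\mu_s)\|_{L^k}\le C_k(t-s)^{1/4}$, and Kolmogorov's criterion applies.
\end{proof}

We always use this modification.

\subsection{A Schatten norm}
For a random distribution $u$, consider $T_u:g\mapsto\la u,g\ra$ as an operator from $L^2(\R^d)$ to $L^2(\Omega)$, and set
\[
\|u\|^p=\tr(T_u^*T_u)^{p/2}=\sup\sum_k\big(\E\la u,e_k\ra^2\big)^{p/2}\in[0,\infty].
\]
The supremum is over finite orthonormal families in $C_c^\infty$; see \cite{Si} for Schatten classes. If $u$ is $\R^{d\times d_1}$-valued, $T_u$ acts from $L^2(\R^d;\R^d)$ to $L^2(\Omega;\R^{d_1})$. For other arrays we add the norms of the entries. For a process we put $\|u\|_I^p=\int_I\|u_t\|^pdt$. The same norm under a regular conditional probability given $\F_s$ is denoted by $\|u\|_{|s}$.

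The norm is lower semicontinuous. If a deterministic bounded operator on $L^2$ is applied to $u$, the norm grows at most by the norm of that operator. Comparison with the operator norm and the Hilbert-Schmidt norm gives
\begin{equation}\label{opHS}
\E|\la u,g\ra|^2\le\|u\|^2\int|g|^2dx,\qquad \|u\|\le\|u\|_{L^2(\Omega\times\R^d)},
\end{equation}
where the deterministic function $g$ may take values in a Hilbert space. All random measures below have square integrable variation on compact sets. If $\|u\|<\infty$, the identity $T_ug=\la u,g\ra$ therefore extends to bounded Borel $g$ with compact support, by a monotone class argument.

Part (i) of the next lemma is a form of the classical majorant property of even Schatten norms \cite{Si}.

\begin{lem}\label{schatten}
Let $u,v$ be random measures.
\begin{enumerate}
\item[(i)] If $|u|\le v$, then $\|u\|\le\|v\|$. If $g$ is an $\R^{d\times d_1}$-valued field with $|g|\le1$, then $\|gv\|\le d_1^{1/p}\|v\|$, provided that $g$ is deterministic or $v\ge0$.
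\item[(ii)] If $\{\square\}$ is a partition of $\R^d$ into congruent cubes, then
\[
\|u\|\le\Big\|\sum_\square|\square|^{-1/2}\,\|1_\square u\|_{|s}\,1_\square\Big\| .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $q=p/2$, let superscripts denote independent copies, and read indices modulo $q$.

(i) For deterministic $g$ we have $T_{gv}=(T_v\otimes I_{d_1})g^T$. In the other cases we may mollify and truncate, and so assume that the measures lie in $L^2(\Omega\times\R^d)$. The claims then follow from
\[
\|u\|^p=\E\int\tr\prod_{i=1}^qu^i(x_i)u^i(x_{i+1})^T\,dx_1\cdots dx_q ,
\]
since the product has rank at most $d_1$.

(ii) It suffices to consider finitely many cubes. Let $\Gamma$ be the operator $T_u^*T_u$ under the conditional probability, and let $n_\square=\|1_\square u\|_{|s}$. The Schatten norm of order $q$ of $1_\square\Gamma1_{\square'}$ is at most $n_\square n_{\square'}$. By H\"older's inequality for traces,
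\begin{equation}\label{cycle}
\|u\|^p=\E\tr(\Gamma^1\cdots\Gamma^q)\le\E\sum_{\square_1,\dots,\square_q}\prod_{i=1}^qn^i_{\square_i}n^i_{\square_{i+1}} .
\end{equation}
By the formula in (i), this is the $p$-th power of the asserted bound.
\end{proof}

\subsection{Weights}
A \emph{weight} is a process $w_t=Z_t^{\gamma/2}1_{t<\zeta}$ on $[0,2]$, where $Z$ is a bounded non-negative c\`adl\`ag martingale and $\zeta$ is a stopping time. Then $w^2$ is a supermartingale. The factor $Z$ will turn second moments into $Q$-th moments in Theorem \ref{stab}. For $s\le t$ we have
\begin{align}
\E_s[w_t^2|X|^2]&\le w_s^2(\E_s|X|^Q)^{2/Q},\label{W1}\\
\E\Big[Z_t^\gamma\Big|\int_0^{t\wedge\zeta}g\,dW\Big|^2\Big]&\le(Q-1)\,\E\int_0^tw_r^2|g_r|^2dr.\label{W2}
\end{align}
The first bound is H\"older's inequality. For the second, replace $g$ by $g1_{[0,\zeta)}$ and approximate by simple integrands. On each step, apply \eqref{W1} with $\zeta=\infty$ and the Gaussian inequality $\|x+g\cdot W_h\|_{L^Q}^2\le x^2+(Q-1)|g|^2h$. Then refine the partition. Finally, we set
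\[
\low u^2=\E\int_0^2w_t^2\|u_t\|_{H^{-m}}^2dt .
\]

\section{A model equation}\label{s3}

A \emph{model} is a triple $\bar c=(\bar a,0,\bar\sigma)$ in which $\bar a=\bar a(t)$ is deterministic, $\lambda I\le2\bar a\le2KI$, and $\bar\sigma$ is a progressively measurable field with $\bar\sigma\bar\sigma^T\le2\kappa^2\bar a$. The last condition is convex in $\bar\sigma$. Let $P_{s,t}$ be the convolution with the centered Gaussian law of covariance $2\int_s^t\bar a$.

\begin{lem}\label{conv}
Let $\Lambda\ge0$ and $\tilde w_t=e^{-\Lambda t}w_t$. For progressively measurable $F$ and $G$,
\begin{align*}
\Big\|\tilde w_t\int_0^tP_{s,t}\partial^2_{ij}F_s\,ds\Big\|_{[0,2]}&\le C\|\tilde wF\|_{[0,2]},\\
\Big\|\tilde w_t\int_0^tP_{s,t}\dv\big(\sqrt{2\bar a_s}\,G_s\big)dW_s\Big\|_{[0,2]}&\le\sqrt{Q-1}\,(2K/\lambda)^{1/p}\|\tilde wG\|_{[0,2]}.
\end{align*}
\end{lem}

\begin{proof}
We first remove the weight from the first bound. By the Doob-Meyer decomposition, $\tilde w_t^2=\E_t[\tilde w_2^2+A_2-A_t]$ with $A$ increasing. On pairs $(\omega,\tau)$ consider the finite measure $\PP(d\omega)(dA_\tau+\tilde w_2^2\delta_\infty(d\tau))$. For $\F_t$-measurable $X\ge0$, the integral of $X1_{t<\tau}$ equals $\E[\tilde w_t^2X]$. On $\{t<\tau\}$ the convolution only involves $1_{s<\tau}F_s$. So it suffices to show that $(T_s)\mapsto(\int_0^tT_s\partial_{ij}^2P_{s,t}ds)$ is bounded on $L^p(0,2;S_p)$, where $S_p$ is the Schatten class of operators from $L^2(\R^d)$ to a fixed Hilbert space.

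The space $S_p$ is UMD \cite{HNVW}. The operator $T\mapsto T(1-\frac\lambda2\Delta)$ is invertible and sectorial on it, and its imaginary powers are isometries. By the Dore-Venni theorem \cite{DoV}, such an operator has maximal $L^p$-regularity. Since the Riesz transforms are bounded on $L^2$, this settles the case $2\bar a=\lambda I$. For general $\bar a$ we use random translations, an idea found in \cite{KP}. Let $\Theta_t$ be the translation by an auxiliary centered Gaussian process with independent increments and covariance $\int_0^t(2\bar a-\lambda I)$. Then $P_{s,t}$ is the mean of $\Theta_s^{-1}e^{(t-s)\lambda\Delta/2}\Theta_t$. Translations act isometrically on $S_p$, so Minkowski's inequality concludes.

For the second bound, let $u_t$ be the stochastic integral, $V_{s,t}=\sqrt{2\bar a_s}\nabla P_{s,t}$ and $\Gamma_s=T^*_{\tilde w_sG_s}T_{\tilde w_sG_s}$. The Fourier transform shows that
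\[
\int_0^tV_{s,t}^*V_{s,t}\,ds\le I,\qquad\int_s^2V_{s,t}V_{s,t}^*\,dt\le\frac{2K}\lambda I .
\]
For a unit vector $e\in L^2$, \eqref{W2} gives $\E\la\tilde w_tu_t,e\ra^2\le(Q-1)\int_0^t(\Gamma_sV_{s,t}e,V_{s,t}e)\,ds$. By the first inequality above, the spectral measures on the right have total mass at most one. Jensen's inequality and summation over an orthonormal family yield
\[
\|\tilde w_tu_t\|^p\le(Q-1)^{p/2}\int_0^t\tr\big(\Gamma_s^{p/2}V_{s,t}V_{s,t}^*\big)ds .
\]
Now integrate in $t$ and use the second inequality.
\end{proof}

\begin{lem}\label{model}
Let $\bar c$ be a model, let $v$ have flux $\bar cv+F$ and source $f$, and let $\varphi\in\{\phi_z^2,\phi_z^3\}$. Assume that $\bar\sigma$ is deterministic or that $v\ge0$.
\begin{enumerate}
\item[(i)] If $v_0=0$ and $\|w\varphi v\|_{[0,2]}<\infty$, then for all $N\ge1$,
\[
\|w\varphi v\|_{[0,2]}\le C\big(\|w\varphi F\|_{[0,2]}+N^{-2}\|w\varphi f\|_{[0,2]}+N^m\low{\varphi f}\big).
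\]
If $v\ge0$, the finiteness assumption is not needed.
\item[(ii)] If $f=0$, $0<t_0<t_1\le1$ and $\|w\varphi v\|_{[t_0,2]}<\infty$, then
\[
\|w\varphi v\|_{[t_1,2]}\le\tfrac14\|w\varphi v\|_{[t_0,2]}+C\|w\varphi F\|_{[t_0,2]}+C(t_1-t_0)^{-m}\low{\varphi v}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The process $u=\varphi v$ solves
\[
du=\big[\partial^2_{ij}(\bar a^{ij}u+\varphi F_a^{ij})+\dv E_1+E_2+\varphi f\big]dt-\big[\dv(\bar\sigma u+\varphi F_\sigma)+E_3\big]dW .
\]
Each $E_i$ is a combination of $u$, $\bar\sigma u$ and $\varphi F$ with bounded deterministic coefficients. We write the equation in mild form and estimate with the weight $\tilde w$, for $\Lambda\ge1$.

By Lemmas \ref{conv} and \ref{schatten}(i), the term $\dv(\bar\sigma u)dW$ contributes at most $\|\tilde wu\|_{[0,2]}$ times the first number in \eqref{par}. The terms $E_i$ contribute at most $C\Lambda^{-1/2}\|\tilde wE_i\|_{[0,2]}$. For $E_1,E_2$ this is Young's inequality in time, as $\|\nabla P_{s,t}\|_{L^2\to L^2}\le C(t-s)^{-1/2}$. For $E_3$ we use \eqref{W2} and apply Young's inequality to the operators $T^*T$. Fix $\Lambda$ so large that all terms containing $u$ are absorbed. The remaining terms with $F$ are covered by Lemma \ref{conv}.

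Split $\varphi f$ at frequency $N$. The high part is the Laplacian of a process whose norm is at most $N^{-2}$ times that of $\varphi f$, and Lemma \ref{conv} applies. The low part has $L^2$-norm at most $CN^m\|\varphi f\|_{H^{-m}}$, and \eqref{opHS} applies. This proves the estimate.

If $v\ge0$, then $\pi_\delta*v$ has finite norm. It satisfies the hypotheses with mollified $F,f$ and with the noise coefficient $\pi_\delta*(\bar\sigma v)/\pi_\delta*v$, where $0/0=0$. Mollification increases the right-hand side by a bounded factor, and we let $\delta\to0$.

(ii) Apply (i) to $\chi v$, where $\chi$ rises linearly from $0$ to $1$ on $[t_0,t_1]$. The source is $\chi'v$. Take for $N^2$ a large multiple of $(t_1-t_0)^{-1}$.
\end{proof}

We combine (ii) with a standard iteration lemma \cite[Lemma 6.1]{Gi}. If $\Phi\ge0$ is bounded on $[\frac12,1]$ and $\Phi(t_1)\le\frac12\Phi(t_0)+A+A'(t_1-t_0)^{-m}$ whenever $t_0<t_1$, then $\Phi(1)\le C(A+A')$.

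Call a model \emph{smooth} if $\bar\sigma$ is deterministic and has bounded $x$-derivatives of all orders. In that case let $X^{r,x}$ solve $dX=\bar\sigma\,dW+(2\bar a-\bar\sigma\bar\sigma^T)^{1/2}dB$ with $X_r=x$, and put $U_{r,t}g(x)=\E[g(X^{r,x}_t)\mid W]$. We recall some classical facts \cite{RL}. The operator $U_{r,t}$ is a random Markov kernel independent of $\F_r$, and $U_{r,t}=U_{r,s}U_{s,t}$. For an $\F_r$-measurable measure $v_r$, the process $v_t=U_{r,t}^*v_r$ has flux $\bar cv$ on $[r,2]$. For $g\in C_b^4$, the field $u_r=U_{r,t}g$ is twice differentiable in $x$, with bounded moments, and solves the backward It\^o equation
\[
-du_r=\bar a^{ij}\partial_{ij}^2u_r\,dr+\bar\sigma^{ik}\partial_iu_r\,d\overleftarrow W^k_r .
\]
Here $g$ may take values in a separable Hilbert space.

Let $\hat U$ be the same kernel for $\hat\sigma=\sqrt{Q-1}\,\bar\sigma$. Note that $2\bar a-\hat\sigma\hat\sigma^T\ge C^{-1}I$, and that $\E|\hat U_{r,t}g|^2\le P_{r,t}|g|^2$ by Jensen's inequality. If $\hat U$ is driven by a Brownian motion having correlation $(Q-1)^{-1/2}$ with $W$, its conditional expectation given $W$ is $U$, by uniqueness in law for the SDE. Nelson's theorem \cite{Ne} says that this conditional expectation is a contraction from $L^2$ to $L^Q$. Together with \eqref{W1} this gives, for every $\F_r$-measurable seminorm $\mathsf n$,
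\begin{equation}\label{nelson}
\E_r\big[w_t^2\,\mathsf n(U_{r,t}g)^2\big]\le w_r^2\,\E_r\big[\mathsf n(\hat U_{r,t}g)^2\big].
\end{equation}

\begin{lem}\label{back}
Consider a smooth model, a Hilbert-valued $g\in C_b^4$, and $u_r=\hat U_{r,t}g$ with $t\le2$. Then
\begin{equation}\label{energy}
\int_0^t\!\!\int\E\frac{|u_r|^2+|\nabla u_r|^2}{[u_r]}\,\phi^{-2}dx\,dr\le C\int|g|^{1+1/p}\phi^{-2}dx .
\end{equation}
Moreover, there is $\beta=\beta(d,K,\lambda)>0$ such that, for $t-r\ge t_1>0$,
\begin{equation}\label{KS}
\E|u_r(x)-u_r(y)|^2\le C_{t_1}\|g\|_\infty^2|x-y|^{2\beta}.
\end{equation}
The constants do not depend on the derivatives of $\bar\sigma$.
\end{lem}

\begin{proof}
Let $\Phi(y)=[y]^{1+1/p}-1$. Then $\Phi''(y)\ge(p[y])^{-1}I$ and $|y|^2/(2[y])\le\Phi(y)\le|y|^{1+1/p}$. It\^o's formula gives
\[
(\partial_r+\bar a^{ij}\partial^2_{ij})\E\Phi(u_r)=e_r:=\tfrac12(2\bar a-\hat\sigma\hat\sigma^T)^{ij}\,\E\Phi''(u_r)(\partial_iu_r,\partial_ju_r).
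\]
Hence $\E\Phi(u_r)+\int_r^tP_{r,s}e_sds=P_{r,t}\Phi(g)$. Integrating against $\phi^{-2}$, which is comparable to $P_{r,s}\phi^{-2}$, we obtain \eqref{energy}.

The bounded function $\Psi(r,x,y)=\E(u_r(x),u_r(y))$ solves
\[
\partial_r\Psi+\bar a^{ij}(\partial^2_{x_ix_j}+\partial^2_{y_iy_j})\Psi+(\hat\sigma(x)\hat\sigma(y)^T)^{ij}\partial^2_{x_iy_j}\Psi=0 .
\]
This equation is uniformly parabolic on $\R^{2d}$. The Krylov-Safonov theorem \cite{KS} bounds an interior H\"older norm of $\Psi$ in terms of $\sup|\Psi|$ and the ellipticity constants. The left-hand side of \eqref{KS} equals $\Psi(r,x,x)+\Psi(r,y,y)-2\Psi(r,x,y)$.
\end{proof}

\section{Linear stochastic PDE}\label{s4}

We now compare solutions to two linear equations whose random coefficients are close.

\begin{defn}
Let $\eps,\eta\in(0,1]$. An \emph{$(\eps,\eta)$-system} consists of the following objects on $[0,2]$: a Brownian motion $W$; a weight $w=Z^{\gamma/2}1_{[0,\zeta)}$; continuous adapted processes $Y^1,Y^2$ in a Polish space; a Borel map $c(t,x,y)$ satisfying Assumption \ref{A}(i); and $\cP$-valued processes $\mu^i$ with flux $c^i\mu^i$, where $c^i_t=c(t,\cdot,Y^i_t)$. We require that
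\begin{enumerate}
\item[(S1)] $|b|\le\eps$, and $|a(t,x,y)-a(t,x',y)|\le\eps$ whenever $|x-x'|\le1/\eps$;
\item[(S2)] $|c^1_t-c(t,\cdot,Y^1_s)|\le\eps(t-s)^{1/6}$ and $|c^1_t-c^2_t|\le\eps\eta$ on $\R^d$, whenever $s\le t<\zeta$.
\end{enumerate}
The probability space is standard Borel, each $\F_t$ is countably generated, and $\F_0$ is almost surely trivial.
\end{defn}

Throughout, $\eps$ is below a threshold depending only on $d,d_1,K,\lambda$. We write
\begin{gather*}
\nu=\mu^1-\mu^2,\qquad\mu^+=\mu^1+\mu^2,\qquad J=c^1\mu^1-c^2\mu^2,\\
\sm=w_0\la\mu_0^+,\phi\ra,\qquad\sE=\low{\phi\nu}+\eta\sm .
\end{gather*}

Let $\ell\le1$, $s+2\ell^2\le2$ and $z\in\R^d$. To \emph{zoom} at $(s,z,\ell)$ means to pass to the regular conditional probability given $\F_s$, to evaluate all processes at time $s+\ell^2t$, and to push the measures forward by $x\mapsto(x-z)/\ell$. The increments of $W$ are rescaled accordingly, and $b$ is multiplied by $\ell$. Almost surely, the result is again an $(\eps,\eta)$-system.

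A \emph{scale} is a number $\ell>0$ with $\ell^2\in\{1,\frac12,\frac14,\dots\}$. For $t\in[\ell^2,2)$ let $s=s_\ell(t)$ be the multiple of $\ell^2$ such that $t$ lies in the \emph{window} $[s+\ell^2,s+2\ell^2)$. Define the random fields
\begin{align*}
M_\ell u(t,z)&=\ell^{-d/2}\Big(\ell^{-2}\int_{s+\ell^2}^{s+2\ell^2}\|1_{z+\ell D}u_r\|_{|s}^pdr\Big)^{1/p},\\
\sL_\ell u(t,z)&=\Big(\ell^{-2}\,\E_s\int_s^{s+2\ell^2}w_r^2|\la u_r,(\phi\bd)_{\ell,z}\ra|^2dr\Big)^{1/2},\\
\sm_\ell(t,z)&=w_s\la\mu_s^+,\phi_{\ell,z}\ra,\qquad\sE_\ell=\sL_\ell\nu+\eta\sm_\ell .
\end{align*}
They equal $\ell^{-d}$ times the quantities $\|1_Du\|_{[1,2]}$, $\low{\phi u}$, $\sm$ and $\sE$ of the system zoomed at $(s,z,\ell)$. Lemma \ref{time} and \eqref{W1} give $\sE\le C\sm$, and hence $\sE_\ell\le C\sm_\ell$.

If $I$ is a union of windows and $g\in\{1_D,\phi\}$, then
\begin{equation}\label{nest}
\|gu\|_I\le C\|gM_\ell u\|_I .
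\end{equation}
To see this, apply \eqref{cycle} to $gu_t$, with dyadic cubes of side in $[\ell/2,\ell]$, and average over a window by H\"older's inequality for the $p$ factors. Each cube is contained in $z+\ell D$ for all of its points $z$, and $g$ is comparable to a constant on it.

For a fixed scale $\ell\le\frac14$ we also have the crude bounds
\begin{equation}\label{crude}
\|\phi\,\sm_\ell(t)\|\le C_\ell\sm,\qquad\|\phi\,\sE_\ell(t)\|\le C_\ell\sE .
\end{equation}
They hold even for the norm of $L^2(\Omega\times\R^d)$. The first follows from Lemma \ref{time} and \eqref{W1}. The second uses in addition that, by duality and the Cauchy-Schwarz inequality,
\begin{equation}\label{loc}
\int\|k(z,\cdot)u\|_{H^{-m}}^2dz\le C\|u\|^2_{H^{-m}}\qquad\text{if }|\nabla_x^jk(z,x)|\le e^{-|x-z|}\text{ for }j\le m .
\end{equation}

\begin{lem}\label{pos}
For $t_0>0$ and all scales $\ell\le\frac14$,
\[
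\|w\phi\mu^+\|_{[t_0,2]}\le C_{t_0}\sm,\qquad\|1_D\sm_\ell\|_{[1,2]}\le C\sm .
\]
\end{lem}

\begin{proof}
Fix $i\in\{1,2\}$ and $z\in\Z^d$, and let $\bar a(t)=a(t,z,Y_0^1)$. On the set where $|x-z|\le1/\eps$ and $t<\zeta$ we have $|a^i-\bar a|\le4\eps\le\lambda/4$. Hence $\bar a$ and the restriction of $\sigma^i$ to this set form a model. Off this set, either $w=0$ or $\phi_z\le\eps$. It follows that $v=\pi_\delta*\mu^i$, $\delta\le1$, has flux $\bar cv+F$ for a model $\bar c$, with $w|F|\le C\eps\phi_z^{-1}wv$. By Lemmas \ref{model}(ii), \ref{schatten}(i) and \ref{time}, for $\frac12\le t<t'\le1$,
\[
\|w\phi_z^3v\|_{[t',2]}\le\tfrac14\|w\phi_z^3v\|_{[t,2]}+C\eps\|w\phi_z^2v\|_{[t,2]}+C(t'-t)^{-m}w_0\la\mu^+_0,\phi_z^3\ra .
\]
The sum $\Phi(t)=\sum_z\phi(z)\|w\phi_z^3v\|_{[t,2]}$ is finite. Since $\phi_z^2\le C\sum_{z'}\phi^2(z-z')\phi_{z'}^3$, we have $\sum_z\phi(z)\|w\phi_z^2v\|_{[t,2]}\le C\Phi(t)$. For small $\eps$ the iteration lemma gives $\Phi(1)\le C\sm$. Letting $\delta\to0$ we get $\|w1_D\mu^+\|_{[1,2]}\le C\sm$. By zooming, $M_\ell(w\mu^+)\le C\sm_\ell$. The first claim now follows from \eqref{nest} and \eqref{crude} at one sufficiently small scale.

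For the second claim let $t\in[1,2)$ and $r=t-2\ell^2$. By Lemma \ref{time} and \eqref{W1}, $\E_r\sm_\ell(t,z)^2\le Cw_r^2\la\mu_r^+,\phi_{\ell,z}\ra^2$. Lemma \ref{schatten}(ii), conditionally on $\F_r$ and with cubes of side comparable to $\ell$, and \eqref{opHS} give
\[
\|1_D\sm_\ell(t)\|\le C\|1_Dw_r\,\phi_{\ell,0}*\mu_r^+\|\le C\|w_r\phi\mu_r^+\| .
\]
It remains to integrate in $t$.
\end{proof}

Our aim is the pair of estimates
\begin{equation}\label{H}
\|w\phi^2\nu\|_{[1,2]}\le C_1\sE,\qquad\|1_D\sE_\ell\|_{[1,2]}\le C_2\ell^{-\theta}\sE\quad\text{for all scales }\ell\le\tfrac14 ,
\end{equation}
with $C_1,C_2\ge1$ independent of $\eta$. Until they are proved, the constants $C$ do not depend on $C_1,C_2$. If \eqref{H} holds for all $(\eps,\eta)$-systems, then zooming and \eqref{opHS} give
\begin{equation}\label{Hz}
M_\ell(w\nu)+M_\ell(w|\psi_\ell*\nu|)\le CC_1\sE_\ell,\qquad M_h\sE_\ell\le C_2(h/\ell)^\theta\sE_h\quad(\ell\le h/4).
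\end{equation}
The next lemma shows that these bounds allow us to freeze the coefficients.

\begin{lem}\label{freeze}
Suppose that \eqref{H} holds for all $(\eps,\eta)$-systems. Fix such a system and $t_0\in\{\frac12,\frac14,\dots\}$. Then, for all scales $\ell\le\sqrt{t_0}/4$,
\begin{equation}\label{f1}
\|\phi\,\sE_\ell\|_{[t_0,2]}\le C_{t_0}C_2\ell^{-\theta}\sE,\qquad\|w\phi J\|_{[t_0,2]}\le C_{t_0}C_1C_2\sE .
\end{equation}
Moreover, there is a smooth model $\bar c$ such that, with $\tilde\nu_t=t_0^{-1}\int_{t_0}^{2t_0}U^*_{r,t}\nu_r\,dr$,
\begin{equation}\label{f2}
\|w\phi^2(J-\bar c\nu)\|_{[t_0,2]}+\|w\phi^2(\nu-\tilde\nu)\|_{[2t_0,2]}\le C_{t_0}C_1C_2\,\eps\,\sE .
\end{equation}
\end{lem}

\begin{proof}
We may assume $\sE>0$, since otherwise $w=0$. Let $h=\sqrt{t_0}/4$. For $\ell>h/4$ the first bound is \eqref{crude}. For $\ell\le h/4$ it follows from \eqref{nest} at scale $h$, \eqref{Hz} and \eqref{crude}.

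Put $c^0_t=c(t,\cdot,Y_0^1)$, $\ell_j=2^{-j}h$ and $c^{(j)}_t=c(t,\cdot,Y^1_{s_{\ell_j}(t)})$. Let $\tau^0=c^{(0)}-c^0$ and $\tau^j=c^{(j)}-c^{(j-1)}$. By (S2), $|\tau^j_t|\le C_{t_0}\eps\ell_j^{1/3}$ for $t<\zeta$. We truncate $\tau^j$ at this level, which does not change $w\tau^j$. Under the conditional probability used in $M_{\ell_j}$, the field $\tau^j$ is deterministic. Therefore
\[
\|w\phi\tau^j\nu\|_{[t_0,2]}\le C\|\phi M_{\ell_j}(w\tau^j\nu)\|_{[t_0,2]}\le C_{t_0}\eps\ell_j^{1/3}\|\phi M_{\ell_j}(w\nu)\|_{[t_0,2]}\le C_{t_0}C_1C_2\eps\ell_j^{1/3-\theta}\sE .
\]
These bounds are summable. By Lemmas \ref{schatten}(i) and \ref{pos}, the norm of $w\phi(c^1-c^{(j)})\nu$ tends to zero, and that of $w\phi(c^1-c^2)\mu^2$ is at most $C_{t_0}\eps\eta\sm$. Hence
\[
\|w\phi(J-c^0\nu)\|_{[t_0,2]}\le C_{t_0}C_1C_2\eps\sE .
\]
This gives the bound on $J$, because $c^0$ is deterministic and $\|w\phi\nu\|_{[t_0,2]}\le C_{t_0}C_1\sE$ by \eqref{nest}, \eqref{Hz} and \eqref{crude}.

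Let $\bar a(t)=a^0_t(0)$ and $\sigma'=\sigma^01_{|x|\le1/\eps}$. By (S1), $(\bar a,0,\sigma')$ is a model that differs from $c^0$ by at most $C\eps/\phi$. Put $\bar\sigma=\pi_\delta*\sigma'$. As $\delta\to0$, multiplication by $\bar\sigma_t-\sigma'_t$ tends to zero strongly on $L^2$. Its product with a fixed Schatten operator therefore tends to zero in the Schatten norm. By dominated convergence we can choose $\delta$ with $\|w\phi^2(\bar\sigma-\sigma')\nu\|_{[t_0,2]}\le\eps\sE$. This proves the bound on $J-\bar c\nu$.

Finally, let $\chi$ rise linearly from $0$ to $1$ on $[t_0,2t_0]$, and put $R_t=\chi(t)\nu_t-\int_0^t\chi'(r)U_{r,t}^*\nu_rdr$. Then $R_0=0$, and $R$ has flux $\bar cR+\chi(J-\bar c\nu)$. Also $|R|\le\chi\mu^++v$, where $v_t=\int_0^t\chi'(r)U^*_{r,t}\mu_r^+dr\ge0$ has flux $\bar cv$ and source $\chi'\mu^+$. So $\|w\phi^2R\|_{[0,2]}$ is finite by Lemmas \ref{pos} and \ref{model}(i). We conclude by applying Lemma \ref{model}(i) to $R$.
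\end{proof}

The frozen evolution is smoothing. In the next estimate the high frequencies of $\nu$ enter with a small factor.

\begin{lem}\label{smooth}
Let $\tilde\nu$ be defined as above, for $t_0=\frac14$ and any smooth model. Put $V=|\pi*\nu|+\sum_{j\ge0}2^{-j}|\psi_{2^{-j}}*\nu|$. For $t\in[1,2)$ and scales $\ell\le\frac14$,
\[
\|1_D\sL_\ell\tilde\nu(t)\|\le C\ell^{-\theta/2}\mathsf V,\qquad\text{where }\ \mathsf V^2=\int_{1/4}^{1/2}\|w_r\phi V_r\|^2dr .
\]
\end{lem}

\begin{proof}
Let $s=s_\ell(t)$. Regard $g^z=(\hat U_{s,r}(\phi\bd)_{\ell,z})_{r\in[s,s+2\ell^2]}$ as a deterministic function of $x$ with values in the Hilbert space $L^2(\PP\otimes\ell^{-2}dr;H^{-m})$. It satisfies $|g^z|\le C\phi_{\ell,z}$. Since $\tilde\nu_r=U^*_{s,r}\tilde\nu_s$ for $r\ge s$, \eqref{nelson} and \eqref{LP} give
\[
\sL_\ell\tilde\nu(t,z)\le w_s|\la\tilde\nu_s,g^z\ra|\le4w_s\int_{1/4}^{1/2}\!\!\int V_r\big(|U_{r,s}g^z|+|\nabla U_{r,s}g^z|\big)dx\,dr .
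\]
Let $f\ge0$ be supported in $D$, with $\|f\|_{L^2}=1$, and put $u^z_r=\hat U_{r,s}g^z$. By \eqref{nelson}, independence, Minkowski's inequality and \eqref{opHS},
\[
\|\la\sL_\ell\tilde\nu(t),f\ra\|_{L^2(\Omega)}\le4\int_{1/4}^{1/2}\|\la w_rV_r,G_r\ra\|_{L^2(\Omega)}dr\le4\mathsf V\Big(\int_{1/4}^{1/2}\!\!\int G_r^2\phi^{-2}dx\,dr\Big)^{1/2},
\]
where $G_r(x)$ is the $L^2(\Omega)$-norm of $\int f(z)(|u_r^z(x)|+|\nabla u_r^z(x)|)dz$. As $\hat U$ is a Markov kernel and $\int|g^z|dz\le C$, we have $\int_D[u_r^z(x)]dz\le C$ almost surely. By the Cauchy-Schwarz inequality in $z$,
\[
G_r^2\le C\int f(z)^2\,\E\frac{|u^z_r|^2+|\nabla u_r^z|^2}{[u_r^z]}dz .
\]
For $z\in D$ we have $\int|g^z|^{1+1/p}\phi^{-2}dx\le C\ell^{-d/p}$. By \eqref{energy}, the operator associated with $1_D\sL_\ell\tilde\nu(t)$ thus has operator norm at most $C\ell^{-d/(2p)}\mathsf V$.

Up to a bounded factor, $\sL_\ell\tilde\nu(t,\cdot)$ is constant on cubes of side $\ell$. By Lemma \ref{schatten}(i) we may replace it by a step function, whose operator has rank at most $C\ell^{-d}$. Its Schatten norm is then at most $C\ell^{-d/p}$ times its operator norm. This proves the claim, since $\theta/2=3d/(2p)$.
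\end{proof}

\begin{pro}\label{interior}
There are $\eps,C_1,C_2$, depending only on $d,d_1,K,\lambda$, such that \eqref{H} holds for all $\eta\in(0,1]$ and all $(\eps,\eta)$-systems.
\end{pro}

\begin{proof}
For $\eta\ge\frac12$ this follows from Lemma \ref{pos}, once $C_1,C_2$ are large. It remains to pass from $2\eta$ to $\eta$. An $(\eps,\eta)$-system is also an $(\eps,2\eta)$-system, and this change at most doubles $\sE$. Thus \eqref{H} holds for $\eta$ with constants $2C_1,2C_2$, and we have to remove the factor $2$. We use Lemma \ref{freeze} with $t_0=\frac14$, and choose $C_1$, $n$, $C_2$, $h$, $\eps$ in this order.

\emph{Step 1.} Lemma \ref{model}(ii), \eqref{f2} and the iteration lemma give $\|w\phi^2\nu\|_{[1,2]}\le C(1+C_1C_2\eps)\sE$. Fix $C_1\ge2C$. The first estimate in \eqref{H} follows if $\eps\le(C_1C_2)^{-1}$.

\emph{Step 2.} We bound $\mathsf V$. Let $n\ge3$. For $\pi*\nu$ and the terms of $V$ with $j<n$ we use \eqref{opHS} and \eqref{loc}. For the other terms we use \eqref{nest}, \eqref{Hz} and \eqref{f1}. This gives
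\[
\mathsf V\le\big(C_n+CC_1C_22^{-n(1-\theta)}\big)\sE .
\]
For $\ell\le\frac14$ and $z\in D$ the function $\phi_{\ell,z}/\phi^2$ is bounded in $L^2$ by $C_\ell$. So \eqref{opHS} and \eqref{f2} give $\|1_D\sL_\ell(\nu-\tilde\nu)\|_{[1,2]}\le C_\ell C_1C_2\eps\sE$. With Lemmas \ref{smooth} and \ref{pos} we obtain, choosing first $n$ and then $C_2$ large,
\begin{equation}\label{step}
\|1_D\sE_\ell\|_{[1,2]}\le C_2\big(\tfrac12\ell^{-\theta/2}+C_\ell C_1\eps\big)\sE .
\end{equation}

\emph{Step 3.} Let $h\le\frac14$ be a scale. If $\eps$ is small in terms of $h$, the right-hand side of \eqref{step} is at most $C_2\ell^{-\theta/2}\sE$ for all $\ell\in[h/4,\frac14]$. For $\ell\le h/4$, \eqref{nest} and \eqref{Hz} then give
\[
\|1_D\sE_\ell\|_{[1,2]}\le CC_2(h/\ell)^\theta\|1_D\sE_h\|_{[1,2]}\le CC_2^2h^{\theta/2}\ell^{-\theta}\sE .
\]
We fix $h$ with $CC_2h^{\theta/2}\le1$, and finally $\eps$.
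\end{proof}

From now on $C_1,C_2$ are included in $C$. Decreasing $\eps$ only shrinks the class of systems. We turn to equal initial conditions and put
\[
A_h(z)=w_0\big\la\mu_0^+,\phi^{1/2}((\cdot-z)/h)\big\ra,\qquad A=A_1(0).
\]
Uniformly over all scales $h$,
\begin{equation}\label{sums}
\sum_{z\in2h\Z^d}\phi(z)A_h(z)\le CA,\qquad\sum_{z\in2h\Z^d}A_h(z)\le Cw_0 .
\end{equation}

\begin{pro}\label{initial}
If $\eps$ is small enough and $\mu^1_0=\mu_0^2$, then $\sE\le C\eta A$.
\end{pro}

\begin{proof}
Let $E$ be the least constant such that $\sE\le EA$ for all $(\eps,\eta)$-systems with $\nu_0=0$. It is finite because $\sE\le C\sm\le CA$. Zooming at $(0,z,h)$ preserves this class. By \eqref{H} and \eqref{f1}, for $t\in[h^2,2h^2)$,
\begin{equation}\label{small}
h^dM_h(wu)(t,z)\le Ch^d\sE_h(t,z)\le CEA_h(z),\qquad u\in\{\nu,J_a,hJ_b,J_\sigma\}.
\end{equation}
For $r\in[h^2,2h^2)$ put $n_r(u)=h^{d/2}\sum_{z\in2h\Z^d}\phi(z)\|w_r1_{z+hD}u_r\|$. By \eqref{opHS} and \eqref{sums}, for the same $u$ and all Hilbert-valued $g$,
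\begin{equation}\label{i1}
\|w_r\la u_r,g\ra\|_{L^2(\Omega)}\le Cn_r(u)\sup\frac{|g|}\phi,\qquad h^{-2}\int_{h^2}^{2h^2}n_r(u)^2dr\le C(EA)^2 .
\end{equation}
Insert these bounds into the equation for $\nu$, use \eqref{W2}, and sum over the scales. Since $\nu_0=0$,
\begin{equation}\label{i2}
\|w_t\la\nu_t,g\ra\|_{L^2(\Omega)}\le C\sqrt t\,EA\,\sup\frac{|\nabla g|+|\nabla^2g|}\phi .
\end{equation}

We now estimate $\low{\phi^3\nu}$. Let $t_1,\delta\in(0,1)$, and let $\tilde\nu$ be as in Lemma \ref{freeze}, with $2t_0\le t_1$. The times $t\le2t_1$ contribute at most $Ct_1EA$, by \eqref{i2} with $g=\phi^3\bd$. On $[2t_1,2]$ the difference $\nu-\tilde\nu$ contributes at most $C_{t_0}\eps EA$, by \eqref{f2} and \eqref{opHS}.

To treat $\tilde\nu_t$ for $t\ge2t_1$, let $r\in[t_0,2t_0]$ and regard $g=\hat U_{r,t}(\phi^3\bd)$ as a deterministic function with values in $L^2(\Omega;H^{-m})$. Then $|g|\le C\phi^3$. By \eqref{KS},
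\[
|g-\pi_\delta*g|\le C_{t_1}\min(\delta^\beta,\phi^3)\le C_{t_1}\delta^{\beta/2}\phi .
\]
Apply \eqref{i1} to $g-\pi_\delta*g$ and \eqref{i2} to $\pi_\delta*g$. With \eqref{nelson}, averaging in $r$ gives
\[
\|w_t\la\tilde\nu_t,\phi^3\bd\ra\|_{L^2(\Omega)}\le C_{t_1}\big(\delta^{\beta/2}+\delta^{-2}\sqrt{t_0}\big)EA .
\]
Choosing $t_1$, $\delta$, $t_0$ and $\eps$ in this order, we obtain $\low{\phi^3\nu}\le\delta'EA$ for any prescribed $\delta'>0$. The same holds for translated systems. By a partition of unity,
\[
\low{\phi\nu}\le C\sum_{z\in\Z^d}\phi(z)\low{\phi_z^3\nu}\le C\delta'EA .
\]
Take $C\delta'\le\frac12$. Then $E\le\frac12E+\eta$.
\end{proof}

We fix $\eps$ as in Proposition \ref{initial}. Recall $\gamma'$ from \eqref{par}.

\begin{thm}\label{stab}
Consider an $(\eps,\eta)$-system with $\mu_0^1=\mu_0^2$ and $\zeta\le1$. For $k\in\{\pi,\psi\}$ and $\ell\in2^\Z$,
\[
\ell\,\E\|k_\ell*\nu_\zeta\|_{L^1}\le C\eta\,(\ell\wedge1)^{\gamma'} .
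\]
\end{thm}

\begin{proof}
Now \eqref{small} holds with $E=2\eta$. Conditions (S1) and (S2) do not involve $Z$, so we are free to choose it.

First take $Z=1$. Let $h$ be a scale with $h\le4\ell$. By the equation and \eqref{small}, the increment of $k_\ell*\nu_{t\wedge\zeta}(y)$ over $[h^2,2h^2]$ has $L^2(\Omega)$-norm at most
\[
C\eta\,\frac h\ell\,\ell^{-d}\sum_{z\in2h\Z^d,\ |z-y|\le C\ell}A_h(z).
\]
Integrating in $y$ and summing over $h$, we get $\ell\,\E\|k_\ell*\nu_{\zeta\wedge32\ell^2}\|_{L^1}\le C\eta(\ell\wedge1)$.

It remains to treat the event $\zeta>32\ell^2$. Let $I_j=[j\ell^2,(j+1)\ell^2)$ for $32\le j\le\ell^{-2}$, and let $\chi_j$ rise linearly from $0$ to $1$ on the preceding window $I_{j-1}$. On $\{\zeta\in I_j\}$, the function $k_\ell*\nu_\zeta$ is the sum of the two terms
\[
\Xi(z)=\int_I1_{r<\zeta}\,d\big(\chi_j(r)\,k_\ell*\nu_r(z)\big),\qquad I\in\{I_{j-1},I_j\}.
\]
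Fix one such term, $t\in I$ and $s=s_\ell(t)$. Let $Z_2\ge0$ be any bounded random variable with mean one, and let $Z$ be the c\`adl\`ag martingale it closes. We adjoin $Z$ to the filtration and, if $Z_0$ is random, condition on it. The bounds \eqref{H} and \eqref{f1}, zoomed at $(s,z,\ell)$, and \eqref{W2} give $\E_s[Z_2^\gamma|\Xi(z)|^2]\le C\sE_\ell(t,z)^2$. Hence
\[
\big\|Z_2^{\gamma/2}\|\Xi\|_{L^1}\big\|_{L^2(\Omega)}\le C\Big\|\int\sE_\ell(t,z)\,dz\Big\|_{L^2(\Omega)} .
\]
Let $h\ge4\ell$ be the scale with $t\in[h^2,2h^2)$. The field $\sE_\ell$ is constant in time on $I$. By \eqref{opHS}, \eqref{Hz}, \eqref{small} and \eqref{sums}, the right-hand side is at most
\[
C(h/\ell)^{2/p}\sum_{z\in2h\Z^d}h^dM_h\sE_\ell(t,z)\le C\eta\,\ell^{-\theta-2/p}w_0 .
\]
Since $\E Z_0^\gamma\le1$, taking the supremum over $Z_2$ shows that $\|\Xi\|_{L^1}$ has $L^Q(\Omega)$-norm at most $C\eta\ell^{-\theta-2/p}$. There are at most $2\ell^{-2}$ terms $\Xi$, so their maximum has expectation at most $C\eta\ell^{-2/Q-\theta-2/p}=C\eta\ell^{\gamma'-1}$.
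\end{proof}

\section{Non-local Fokker-Planck equations}\label{s5}

\begin{thm}\label{uniq}
Under Assumptions \ref{A}, two solutions to \eqref{eq} on the same stochastic basis, with the same $W$ and the same $\mu_0\in\cP$, are indistinguishable.
\end{thm}

\begin{proof}
Let $\mu^1,\mu^2$ be solutions. We may work on the canonical space of $(W,\mu^1,\mu^2)$. Let $\tau=\inf\{t:\mu^1_t\ne\mu_t^2\}\wedge T$. We first show that $\tau>0$ almost surely.

Let $\zeta'$ be the first time at which the $\frac16$-H\"older seminorm of $\mu^1$ on $[0,t]$ reaches one. It is positive by Lemma \ref{time}. For $\eta\in(0,1]$ and $h=2^{-n}$ put
\[
\zeta_\eta=\inf\{t:\rho(\mu_t^1,\mu^2_t)\ge\eps\eta/K\},\qquad\zeta=h^2\wedge\zeta'\wedge\zeta_\eta .
\]
Take $Y^i=\mu^i$ and zoom at $(0,0,h)$. By Assumptions \ref{A}, the result is an $(\eps,\eta)$-system for all $n\ge n_0$, with $n_0\ge1$ independent of $\eta$. The length $2^{-j}$ becomes $\ell=2^{n-j}$. By \eqref{LP} and Theorem \ref{stab},
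\[
\E\rho(\mu^1_\zeta,\mu_\zeta^2)\le\E\|\pi*\nu_\zeta\|_{L^1}+\sum_{j\ge0}2^{-j}\E\|\psi_{2^{-j}}*\nu_\zeta\|_{L^1}\le C\eta h\sum_{j\ge0}(2^{n-j}\wedge1)^{\gamma'}\le C\eta\,n2^{-n}.
\]
Hence $\PP(\zeta_\eta\le h^2\wedge\zeta')\le Cn2^{-n}$, uniformly in $\eta$. On $\{\tau=0\}$ we have $\zeta_\eta\to0$ as $\eta\to0$. So $\PP(\tau=0)\le Cn2^{-n}$ for all large $n$, and $\tau>0$ almost surely.

Now suppose that $\PP(\tau<T)>0$. On this event $\mu^1_\tau=\mu_\tau^2$. Conditionally on $(\tau,\mu_\tau^1)$, the processes $\mu^i_{\tau+\cdot}$ solve \eqref{eq} with time-shifted coefficients, the Brownian motion $W_{\tau+\cdot}-W_\tau$, and the same initial condition. By the first part they agree for a positive time. This contradicts the definition of $\tau$.
\end{proof}

\begin{thm}\label{exist}
Under Assumptions \ref{A}, for every $\mu_0\in\cP$ there is a solution to \eqref{eq} adapted to the completed filtration of $W$.
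\end{thm}

\begin{proof}
Let $c^n=\pi_{1/n}*c$, with convolution in $x$. By convexity, $c^n$ satisfies Assumptions \ref{A} with the same constants. It is Lipschitz in $(x,\mu)$, and so is $(2a^n-\sigma^n(\sigma^n)^T)^{1/2}$ because $\lambda>0$. By \cite[Sections 3 and 5]{CG}, the corresponding equation \eqref{mkv} has a solution $X^n$ on an extension of the probability space, and $\mu^n_t=\mathcal L(X^n_t\mid W)$ solves \eqref{eq} with coefficients $c^n$. The laws of $X^n$ are tight, hence so are those of $\mu^n$ in $C([0,T];\cP)$. Krylov's estimate for uniformly non-degenerate It\^o processes \cite[Chapter 2]{Kr} gives
\begin{equation}\label{krylov}
\E\int_0^T\la\mu_t^n,|g(t,\cdot)|\ra dt\le C_T\|g\|_{L^{d+1}([0,T]\times\R^d)} .
\end{equation}

Take any two subsequences. After a further extraction and a change of probability space, $(\mu^n,\mu^{n'},W^n)$ converges almost surely to some $(\mu,\mu',W)$. Here $W$ is a Brownian motion for the joint filtration, and \eqref{krylov} passes to the limit. We claim that, for $g\in C_c(\R^d)$,
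\begin{equation}\label{limit}
\E\int_0^T\big|\la\mu_t^n,c^n(t,\cdot,\mu^n_t)g\ra-\la\mu_t,c(t,\cdot,\mu_t)g\ra\big|dt\to0 .
\end{equation}
Choose a compact $\mathcal K\subset\cP$ which each of the processes leaves with probability at most $\delta$. Put $e_k=\sup_{n\ge k}\sup_{\mathcal K}|c^n-c|$. By Lebesgue's differentiation theorem and Assumption \ref{A}(ii), $e_k(t,x)\to0$ almost everywhere. Replacing both $c^n$ and $c$ by $c^k$ in \eqref{limit} causes an error of at most $C_{T,g}\delta+C_T\|e_kg\|_{L^{d+1}}$, by \eqref{krylov}. For $c^k$ the convergence holds by continuity. This proves \eqref{limit}.

The integrands in \eqref{limit} are bounded, so they also converge in $L^2$. We can thus pass to the limit in the Lebesgue and It\^o integrals, for test functions in $C_c^\infty$. The identity extends to $C_b^2$ by approximation. Hence $\mu$, and likewise $\mu'$, solves \eqref{eq}, and $\mu=\mu'$ by Theorem \ref{uniq}. All joint limits of pairs of subsequences are therefore carried by the diagonal. By the Gy\"ongy-Krylov lemma \cite[Lemma 1.1]{GK}, $\mu^n$ converges in probability on the original space. The limit is adapted to the filtration of $W$, and it is a solution by the same argument.
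\end{proof}

\appendix
\section{Remarks on the assumptions}\label{app}

\begin{ex}[$\lambda=0$ is not allowed]
Let $d=1$, $b=\sigma=0$, $a(\mu)=\la\mu,|x|\wedge1\ra$ and $\mu_0=\delta_0$. The Gaussian laws $N(0,v_t)$ solve \eqref{eq} if $v'=2a(N(0,v))$ and $v_0=0$. The right-hand side is comparable to $\sqrt v$ near zero, so there is a positive solution besides $v=0$. These coefficients are constant in $x$ and Lipschitz in $\mu$. Thus in the degenerate case the Lipschitz continuity of $\alpha$ in $\mu$, which is used in \cite{CG}, does not follow from that of $a$ and $\sigma$. It has to be read there as a hypothesis.
\end{ex}

\begin{ex}[Dependence on the measure]
Let $d=1$, $a=\frac12$, $\sigma=0$, $\mu_0=\delta_0$ and $b(\mu)=|\la\mu,\sin\ra|^r$ with $0<r<1$. Then $N(x_t,t)$ is a solution whenever $x'=e^{-rt/2}|\sin x|^r$ and $x_0=0$. This equation has several solutions, so H\"older continuity in $\mu$ does not suffice. Nor can $\rho$ be replaced by the total variation distance, by an example of Zhao \cite[Section 4]{Zh}.
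\end{ex}

\begin{ex}[Continuity of $a$]
For $d\ge3$, Nadirashvili \cite{Na} constructed a bounded measurable uniformly elliptic matrix $\Sigma(x)$ whose martingale problem is not well posed. One-dimensional marginals for all initial laws determine the solutions of a martingale problem \cite{SV}. Hence there are two diffusions with covariance $\Sigma$, the same initial law and different marginals. So uniqueness fails for $a=\Sigma/2$ and $b=\sigma=0$.
\end{ex}

\begin{ex}[General random coefficients]\label{exlin}
Normalize this matrix so that $\Sigma\le I$, and put $S=I-\Sigma/2$. Since $(S-I)^2+(I-S^2)=\Sigma$, each of the two diffusions can be written as
\[
dY=(S(Y)-I)\,dW+(I-S(Y)^2)^{1/2}dB .
\]
Then $\mu_t=\mathcal L(Y_t+W_t\mid W)$ solves the uniformly parabolic linear equation with $a=I/2$, $b=0$ and $\sigma=S(x-W_t)$. The law of $(\mu_t,W_t)$ determines that of $Y_t$, so this equation has two different solutions. A restriction such as (S2) on the randomness of the coefficients is therefore necessary in Section \ref{s4}.
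\end{ex}

\end{document}
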